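\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Sg}{\mathsf{S}}
\newcommand{\Acyc}{\mathsf{Acyc}}
\newcommand{\Tip}{\mathsf{Cox_{tip}}}
\newcommand{\wo}{w_\circ}
\newcommand{\cP}{\mathcal{P}}

\title{Cambrian acyclic domains: counting chains of $c$-singletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Coxeter element $c$ of an irreducible finite Coxeter group, the $c$-singletons form a distributive lattice, called a Cambrian acyclic domain. Labb\'e and Lange determined the Coxeter elements for which this lattice has the most and the fewest elements. We prove that the same Coxeter elements, and no others, are extremal for the number of multichains of any given length and for the number of maximal chains. This identifies, in every finite type, the Cambrian lattices with the most and the fewest longest chains, as well as the $c$-Birkhoff polytopes of largest and smallest volume. The main step is a type-independent inequality: all these numbers increase strictly when a Coxeter element is folded.
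\end{abstract}

\maketitle

\section{Introduction}

Chains of $c$-singletons occur as reduced words for the longest element of a finite Coxeter group, as longest chains in Cambrian lattices, and as lattice points or simplices of certain polytopes. Their number depends on the Coxeter element~$c$. We begin with what is known about this dependence.

\medskip
An acyclic domain, or Condorcet domain, is a set of linear orders on which majority voting never produces a cycle. Galambos and Reiner~\cite{GR} describe a large family of them through commutation classes of reduced words, and Gao and Peng~\cite{GP} extend the theory to finite Coxeter groups. The largest possible size of an acyclic domain is unknown; see~\cite{KMRZ} for recent lower bounds. The $c$-singletons of Hohlweg, Lange and Thomas~\cite{HLT} form the \emph{Cambrian acyclic domain} $\Acyc_c$, and for these domains Labb\'e and Lange~\cite{LL} solve the extremal problem. They show that $|\Acyc_c|$ is largest exactly for bipartite~$c$. It is smallest exactly when $c$ or $c^{-1}$ orients the Coxeter graph away from one leaf, which must end a longest arm if the graph branches.

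\medskip
The weak order makes $\Acyc_c$ a distributive lattice. Its maximal chains correspond to the words in the commutation class of the $c$-sorting word of the longest element, and to the longest chains of Reading's Cambrian lattice~\cite{Rea06}; see \cite{DL,BCGP1}. Fishel and Nelson~\cite{FN} count these chains for the Tamari lattice, and Al-Suleiman~\cite{AS} studies them for the other Cambrian lattices of type~$A$. In types $A$ and~$B$, Banaian, Chepuri, Gunawan and Pan~\cite{BCGP1,BCGP2} prove that the \emph{$c$-Birkhoff polytope}, the convex hull of the permutation matrices of the $c$-singletons, is integrally equivalent to an order polytope. Its normalized volume therefore counts the maximal chains of $\Acyc_c$, and its Ehrhart polynomial counts the multichains. To our knowledge, the extremal Coxeter elements for these invariants have not been determined, even in type~$A$.

\medskip
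Let $\Sg_c(m)$ be the number of multichains $w_1\le\dots\le w_m$ in $\Acyc_c$, and let $\Sg_c(\infty)$ be the number of maximal chains. We prove two main results, each for all irreducible finite Coxeter systems and all $m\in\{1,2,\dots,\infty\}$:
\begin{compactitem}
\item Theorem~\ref{thm:folding} shows that $\Sg_c(m)<\Sg_{c'}(m)$ whenever $c'\ne c^{\pm1}$ is obtained by folding the cut function of~$c$.
\item Theorem~\ref{thm:main} shows that $\Sg_c(m)$ is maximum if and only if $c$ is bipartite, and minimum if and only if $c$ is one of the orientations described above.
\end{compactitem}
The extremal theorem of Labb\'e and Lange is the case $m=1$ of Theorem~\ref{thm:main}. The gap between the extremes is much wider for $m=\infty$. In type $A_n$, the ratio of maximum to minimum grows linearly in $n$ for $m=1$, whereas for $m=\infty$ it is $(8/(\pi\sqrt e))^{n^2/2+O(n\log n)}$.

\medskip
The proof in~\cite{LL} counts the cut paths that cross a given one, which treats one singleton at a time. We keep from it the cut functions and the idea of reflecting them. We replace the count by a strict, periodic form of the cell transfer inequality of Lam and Pylyavskyy~\cite{LP}. This settles the maximum in all types, and the minimum when the Coxeter graph is a path. The minimum in types $D$ and $E$ requires three further inequalities, which come from a local analysis at the branching point. No computer calculation is used.

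\medskip
Section~\ref{sec:A} defines the numbers $\Sg_c(m)$ and discusses the two extreme cases in type~$A$. Section~\ref{sec:general} introduces periodic labelings for arbitrary type and proves Theorem~\ref{thm:folding}. Section~\ref{sec:branch} contains the inequalities for types $D$ and~$E$. In Section~\ref{sec:bounds} we combine these results to prove Theorem~\ref{thm:main}. For background on Coxeter groups and on posets, see \cite{Hum} and~\cite{Sta}.

\section{Chains of $c$-singletons and their number in type $A$}\label{sec:A}

\subsection{Heaps and $c$-singletons}

Throughout, $(W,S)$ is an irreducible finite Coxeter system of rank $n\ge2$, with Coxeter graph $\Gamma$, Coxeter number $h$, and longest element $\wo$ of length $N=nh/2$. The graph $\Gamma$ is a tree. Coxeter elements correspond to its orientations: an edge points from $s$ to $t$ if $s$ precedes $t$ in~$c$. We call $c$ \emph{bipartite} if every vertex is a source or a sink.

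Fix a reduced word $\mathbf c$ for $c$. The \emph{$c$-sorting word} of $\wo$ is the lexicographically first subword of $\mathbf{ccc}\cdots$ that is a reduced word for $\wo$ \cite{Rea07}. Its \emph{heap} $H_c$ is the poset on its $N$ letters generated by placing each letter below all later letters that are equal or adjacent to it in~$\Gamma$. The \emph{$c$-singletons} are the elements represented by prefixes, up to commutations, of the sorting word. Under the weak order they form a lattice $\Acyc_c$ isomorphic to the lattice of order ideals of $H_c$ \cite[Section~3.2]{LL}.

\begin{definition}[Chain numbers]
For a positive integer $m$, let $\Sg_c(m)$ be the number of sequences $w_1\le\dots\le w_m$ in $\Acyc_c$. Let $\Sg_c(\infty)$ be the number of maximal chains of $\Acyc_c$.
\end{definition}

Thus $\Sg_c(m)$ counts the order-preserving maps from $H_c$ to a chain with $m+1$ elements. The number $\Sg_c(\infty)$ counts the linear extensions of $H_c$. It equals $N!$ times the volume of the order polytope, which consists of the order-preserving maps $H_c\to[0,1]$.

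\begin{example}\label{ex:A4}
In type $A_4$ there are three Coxeter elements up to inversion and symmetry of~$\Gamma$:
\[
\begin{array}{c|ccc}
c & s_1s_2s_3s_4 & s_1s_2s_4s_3 & s_1s_3s_2s_4\\ \hline
\Sg_c(1) & 16 & 19 & 20\\
\Sg_c(\infty) & 12 & 41 & 70
\end{array}
\]
\end{example}

\subsection{Linear and bipartite Coxeter elements}

Let $W$ be of type $A_n$. The heap of $c_{lin}=s_1s_2\cdots s_n$ is the shifted staircase. Its order-preserving maps to $\{0,\dots,m\}$ correspond to symmetric plane partitions in an $n\times n\times m$ box. MacMahon's formula, proved by Andrews~\cite{And}, and its leading coefficient give
\begin{equation}\label{eq:lin}
\Sg_{lin}(m)=\prod_{1\le i\le j\le n}\frac{m+i+j-1}{i+j-1}
\qquad\text{and}\qquad
\Sg_{lin}(\infty)=N!\prod_{j=1}^n\frac{(j-1)!}{(2j-1)!}.
\end{equation}
The second number is the count of Fishel and Nelson~\cite{FN}.

The heap of $c_{alt}=s_1s_3\cdots s_2s_4\cdots$ consists of the pairs $(i,k)$ with $1\le i\le n$, $1\le k\le n+1$ and $i\equiv k \pmod 2$, where $(i,k)$ is covered by $(i\pm1,k+1)$. We estimate its number of linear extensions with the transfer operator method that Baryshnikov and Romik~\cite{BR} use for diagonal strips.

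\begin{proposition}\label{prop:asym}
In type $A_n$,
\[
\log\Sg_{lin}(\infty)=N\log\frac{\sqrt e\,n}{8}+O(n\log n)
\quad\text{and}\quad
\log\Sg_{alt}(\infty)=N\log\frac n\pi+O(n\log n).
\]
\end{proposition}

\begin{proof}
The first estimate follows from \eqref{eq:lin} and Stirling's formula. For the second, let $\omega_n$ be the volume of the order polytope of $H_{alt}$. Since $\log N!=N\log(n^2/(2e))+O(n)$, we must show that $\log\omega_n=N\log(2e/(\pi n))+O(n\log n)$. The heaps are nested, so $\omega_n$ is nonincreasing and we may assume $n=2\ell-1$.

For each $i$, the labels of the pairs $(i,k)$ form a point of $\Sigma=\{0<z_1<\dots<z_\ell<1\}$. Let $T$ be the operator on $L^2(\Sigma)$ whose kernel $T(y,z)$ is the indicator of $z_1<y_1<\dots<z_\ell<y_\ell$. Then $\omega_n=\langle1,(T^*T)^{\ell-1}1\rangle$. The kernel equals $\det(\mathbf 1[z_j<y_i])$, so $T$ is the $\ell$-th exterior power of the Volterra operator. The latter has singular values $2/((2j-1)\pi)$ and right singular vectors $\sqrt2\cos((j-\frac12)\pi z)$. Hence the largest eigenvalue $\sigma^2$ of $T^*T$ is simple, with unit eigenvector $\phi$, where
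\[
\sigma=\prod_{j=1}^{\ell}\frac{2}{(2j-1)\pi}
\qquad\text{and}\qquad
\phi(z)=\det\Big(\sqrt2\cos\big((j-\tfrac12)\pi z_i\big)\Big).
\]
As the kernel is nonnegative, $\phi$ has constant sign. Hadamard's inequality gives $|\phi|\le(2\ell)^{\ell/2}$, so $|\langle1,\phi\rangle|\ge(2\ell)^{-\ell/2}$. Therefore $(2\ell)^{-\ell}\sigma^{n-1}\le\omega_n\le\sigma^{n-1}$. The claim follows from $\log\sigma=\ell\log(e/(\pi\ell))+O(1)$.
\end{proof}

\section{Comparison of Coxeter elements -- General case}\label{sec:general}

We place all heaps $H_c$ in one infinite poset and express $\Sg_c(m)$ as the measure of a set of periodic labelings. This lets us treat finite and infinite $m$ together, which matters because strict inequalities need not survive a limit.

\subsection{Cut functions}

Fix a bipartition $S=S_0\sqcup S_1$ of $\Gamma$.

\begin{definition}[{Cut function \cite[Section~5.1]{LL}}]
A \emph{cut function} is a map $f:S\to\Z$ that is even on $S_0$, odd on $S_1$, and satisfies $|f(s)-f(t)|=1$ on every edge $\{s,t\}$. Directing each edge towards the larger value defines a Coxeter element~$c_f$.
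\end{definition}

Every Coxeter element arises in this way and determines $f$ up to an even constant. We have $c_{-f}=c_f^{-1}$. The pointwise maximum $f\vee g$ and minimum $f\wedge g$ of two cut functions are cut functions.

Let $\cP$ be the set of pairs $(s,k)\in S\times\Z$ with $k$ odd for $s\in S_0$ and $k$ even for $s\in S_1$. Order it by the covers $(s,k)\lessdot(t,k+1)$ for adjacent $s$ and~$t$. Then $(s,k)\le(t,l)$ if and only if $l-k$ is at least the distance from $s$ to~$t$. The nonempty proper order ideals of $\cP$ are the sets
\[
I_f=\{(s,k)\in\cP\mid k<f(s)\},
\]
where $f$ is a cut function. Let $\psi(s)=\wo s\wo$. This is an automorphism of $\Gamma$ with $\psi^2=\mathrm{id}$. The next lemma is the familiar description of $H_c$ as an Auslander--Reiten quiver.

\begin{lemma}\label{lem:heap}
The map $\theta(s,k)=(\psi(s),k+h)$ is an automorphism of $\cP$. For every cut function $f$ we have $\theta I_f\supseteq I_{f+2}$, and $H_{c_f}$ is isomorphic to $H_f:=\theta I_f\setminus I_f$.
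\end{lemma}

\begin{proof}
Let $\mathbf c$ be a reduced word for $c_f$ and let $\mathbf w$ be the sorting word of $\wo$. Sending the $j$-th occurrence of $s$ to $(s,f(s)+2j-1)$ identifies the heap of $\mathbf c^h$ with $I_{f+2h}\setminus I_f$. By \cite[Remark~7.6]{CLS}, the words $\mathbf c^h$ and $\mathbf w\psi(\mathbf w)$ agree up to commutations. So there is a cut function $g$ such that the letters of $\mathbf w$ form $I_g\setminus I_f$ and those of $\psi(\mathbf w)$ form $I_{f+2h}\setminus I_g$. Since $\mathbf w$ begins with $\mathbf c$, we have $g\ge f+2$. Since $\psi(\mathbf w)$ begins with $\psi(\mathbf c)$, we have $c_g=\psi(c_f)$, so $g-f\circ\psi$ is constant. The constant is $h$ because $\sum_s(g(s)-f(s))=2N=nh$. Thus $\theta$ respects the parity condition that defines $\cP$, and $\theta I_f=I_g$.
\end{proof}

In particular, $H_f$ contains exactly one element of each $\theta$-orbit.

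\subsection{Periodic labelings}

From now on, fix $m\in\{1,2,\dots,\infty\}$. If $m$ is finite, put $\delta=1/(m+1)$ and $R=\delta(\Z+\frac12)$, and give every point of $R$ mass~$\delta$. If $m=\infty$, put $\delta=0$ and $R=\R$ with Lebesgue measure. In both cases an interval $[y,z]$ of $R$ has measure $z-y+\delta$.

\begin{definition}[Periodic labeling]
A \emph{periodic labeling} is an order-preserving map $x:\cP\to R$ with $x(\theta v)=x(v)+1$ for all $v$. Let $X(f)$ be the set of periodic labelings that are negative on $I_f$ and positive on $\cP\setminus I_f$. Let $V(f)$ be its measure, where we use the product measure in the labels of $N$ orbit representatives.
\end{definition}

The measure does not depend on the representatives.

\begin{lemma}\label{lem:V}
We have $V(f)=\delta^N\Sg_{c_f}(m)$ for finite $m$, and $V(f)=\Sg_{c_f}(\infty)/N!$ for $m=\infty$. Moreover, $V(f+2)=V(-f)=V(f)$.
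\end{lemma}

\begin{proof}
Each $x\in X(f)$ restricts to an order-preserving map $H_f\to R\cap(0,1)$. Conversely, the periodic extension of such a map sends $\theta^jH_f$ into $(j,j+1)$. It is order-preserving because the sets $\theta^jI_f$ form an increasing chain of order ideals. For finite $m$, the set $R\cap(0,1)$ has $m+1$ elements. This proves the two formulae, and hence $V(f+2)=V(f)$. Finally, the \emph{mirror map} $x\mapsto\bar x$, where $\bar x(s,k)=-x(s,-k)$, is a measure-preserving bijection from $X(f)$ to $X(-f)$.
\end{proof}

\subsection{Strict cell transfer}

The injection in the next proof is a periodic version of cell transfer~\cite{LP}, phrased like Sheffield's cluster swapping~\cite{She}. The weak inequality also follows from the Ahlswede--Daykin theorem~\cite{AD}; see Chan and Pak \cite{CP1,CP2} for related inequalities and for equality conditions in that theorem. We need strictness, including for volumes, and prove it directly.

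\begin{proposition}\label{prop:transfer}
If the cut functions $f$ and $g$ satisfy neither $f\le g$ nor $g\le f$, then
\[
V(f)\,V(g)<V(f\vee g)\,V(f\wedge g).
\]
\end{proposition}

\begin{proof}
Given periodic labelings $x$ and $y$, call a cover $u\lessdot v$ \emph{rigid} if
\[
\max\{x(u),y(u)\}>\min\{x(v),y(v)\}.
\]
The connected components of the graph on $\cP$ formed by the rigid covers are called \emph{clusters}. They are permuted by $\theta$ and have two properties.
\begin{compactenum}[i)]
\item The sign of $x-y$ is constant on each cluster. Indeed, a rigid cover satisfies $x(u)>y(v)$ or $y(u)>x(v)$. In the first case $x(v)\ge x(u)>y(v)\ge y(u)$, and the second case is symmetric.
\item Exchanging $x$ and $y$ on a $\theta$-stable union of clusters gives two periodic labelings with the same clusters. Indeed, rigidity depends only on the unordered pairs of labels, and a cover that is not rigid is respected by every choice from these pairs.
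\end{compactenum}

The sets $F_+=I_g\setminus I_f$ and $F_-=I_f\setminus I_g$ are nonempty. Let $(x,y)\in X(f)\times X(g)$. The $\theta$-invariant function $x-y$ is positive on $F_+$ and negative on $F_-$. Let $C$ be the union of the clusters that meet $\bigcup_j\theta^jF_+$. By~i), $C$ avoids $F_-$. By~ii), exchanging $x$ and $y$ on $C$ gives a pair
\[
(x',y')\in X(f\vee g)\times X(f\wedge g).
\]
This pair determines $C$, so the map is injective. There are finitely many $\theta$-stable sets $C$, and for each of them the map permutes coordinates. Hence it preserves measure. No pair in its image has a cluster that meets both $F_+$ and $F_-$.

Now consider the pairs $(x',y')\in X(f\vee g)\times X(f\wedge g)$ with $x'<\frac12$ on $H_{f\vee g}$ and $y'>\frac12$ on $H_{f\wedge g}$. They form a set of positive measure, as $\delta\le\frac12$. For such a pair, $x'<\frac12<y'$ holds on all of $F=\theta I_{f\vee g}\setminus I_{f\wedge g}$, so every cover inside $F$ is rigid. By Lemma~\ref{lem:heap}, $F$ contains $I_{(f\wedge g)+2}\setminus I_{f\wedge g}$, whose covers form a copy of~$\Gamma$. Every other element of $F$ covers an element of $F$. Thus $F$ lies in one cluster. Since $F\supseteq F_+\cup F_-$, these pairs are not in the image.
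\end{proof}

\subsection{Foldings}

We write $[\ell]=\{1,\dots,\ell\}$, and $\mathbf 1_T$ for the indicator function of a set~$T$.

\begin{lemma}\label{lem:nested}
Let $S\supsetneq T_1\supsetneq\dots\supsetneq T_\ell\ne\varnothing$. Suppose that $f_J=f-2\sum_{j\in J}\mathbf 1_{T_j}$ is a cut function for every $J\subseteq[\ell]$. If $J$ is neither empty nor equal to $[\ell]$, then
\[
V(f_\varnothing)\,V(f_{[\ell]})<V(f_J)\,V(f_{[\ell]\setminus J}).
\]
\end{lemma}

\begin{proof}
Let $L\subseteq[\ell]$ and let $i<j$ lie outside $L$. Put $g=f_L$ and $g'=f_{L\cup\{i,j\}}+2$. The difference $g'-g$ equals $2$ outside $T_i$, vanishes on $T_i\setminus T_j$, and equals $-2$ on $T_j$. So $g$ and $g'$ are incomparable, $g\vee g'=f_{L\cup\{i\}}+2$, and $g\wedge g'=f_{L\cup\{j\}}$. Proposition~\ref{prop:transfer} and Lemma~\ref{lem:V} give
\[
V(f_L)\,V(f_{L\cup\{i,j\}})<V(f_{L\cup\{i\}})\,V(f_{L\cup\{j\}}).
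\]
This inequality is symmetric in $i$ and $j$. It says that the ratio $V(f_{L\cup\{j\}})/V(f_L)$ decreases strictly as $L\not\ni j$ grows. Add the elements of $J$ one by one, first to $\varnothing$ and then to $[\ell]\setminus J$, and compare the two products of ratios.
\end{proof}

\begin{definition}[Folding]
A cut function $g$ is a \emph{folding} of the cut function $f$ if $f(s)=f(t)$ implies $g(s)=g(t)$ for all $s,t\in S$.
\end{definition}

\begin{theorem}\label{thm:folding}
Let $g$ be a folding of $f$, and let $m\in\{1,2,\dots,\infty\}$. Then $\Sg_{c_f}(m)\le\Sg_{c_g}(m)$, with equality if and only if $c_g\in\{c_f,c_f^{-1}\}$.
\end{theorem}

\begin{proof}
Let $k,k+1,\dots,k+\ell$ be the values of $f$, and put $T_j=\{s\mid f(s)\ge k+j\}$. Then $f_J$ is the cut function obtained by reversing, for each $j\in J$, all edges between the levels $k+j-1$ and $k+j$. As $g$ is constant on the levels of $f$, it equals some $f_J$ up to an even constant. We have $f_{[\ell]\setminus J}=2k-f_J$ and $f_{[\ell]}=2k-f$. If $J$ is empty or equal to $[\ell]$, then $c_g=c_f^{\pm1}$ and $V(g)=V(f)$. Otherwise $c_g\ne c_f^{\pm1}$, and Lemmas~\ref{lem:V} and~\ref{lem:nested} give $V(f)^2<V(g)^2$.
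\end{proof}

\begin{example}[Example~\ref{ex:A4} continued]
The three Coxeter elements have cut functions $(0,1,2,3)$, $(0,1,2,1)$ and $(0,1,0,1)$. Each is a folding of the one before. So the increase seen in both rows of the table holds for every~$m$.
\end{example}

\section{Coxeter graphs with a branching point}\label{sec:branch}

In this section $(W,S)$ has type $D_n$ or $E_n$. Theorem~\ref{thm:folding} then leaves several candidates for the minimum, and we compare them here.

Let $o$ be the branching point, and choose the bipartition with $o\in S_0$. Read outwards, the three arms are $p_1,\dots,p_a$, then $q_1,\dots,q_b$, and a single vertex~$r$. Here $(a,b)=(n-3,1)$ in type $D_n$ and $(a,b)=(n-4,2)$ in type $E_n$. In all cases $a\ge b$ and $h\ge2a+4$.

Normalize cut functions by $f(o)=0$. Give an edge the sign $+$ if $f$ decreases along it away from $o$, and the sign $-$ otherwise. We write $f=(\varepsilon,\eta,\rho)$ for the sign vectors of the three arms, read outwards. Constant sign vectors are denoted by $\oplus$ and $\ominus$. Put
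\[
f_1=(\oplus,\ominus,-),\qquad f_2=(\oplus,\ominus,+),\qquad\text{and in type $E$}\quad f_3=(\oplus,{+}{-},-).
\]

We use Holley's inequality in the following form \cite[Theorem~2.2]{KR}. Let $\pi$ and $\pi'$ be probability densities for a product measure on a finite product of subsets of $\R$. Suppose that
\[
\pi(x)\,\pi'(y)\le\pi(x\wedge y)\,\pi'(x\vee y)\qquad\text{for all $x,y$}.
\]
Then a bounded function that is nondecreasing on the set $\{\pi+\pi'>0\}$ has $\pi$-mean at most its $\pi'$-mean.

\subsection{The core and the three triangles}

Let $d(s)$ be the distance from $s$ to~$o$.

\begin{definition}[Core, triangles]
The \emph{core} is $K=\{(s,k)\in\cP\mid d(s)<k<h-d(s)\}$. The set $\Delta=\{(s,k)\in\cP\mid |k|<d(s)\}$ splits into three \emph{triangles} $\Delta_p$, $\Delta_q$ and $\Delta_r$, one for each arm. A \emph{core labeling} is an order-preserving map $K\to R\cap(0,1)$, extended periodically to the sets $\theta^jK$.
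\end{definition}

The core is the interval from $(o,1)$ to $(o,h-1)$. Since $\psi$ preserves $d$, the set $K\cup\Delta=H_{-d}$ meets each $\theta$-orbit once. Since $|f|\le d$, we have $K\subseteq H_f$ for every normalized~$f$. A cover with one end in a triangle has its other end in the same triangle or in $K\cup\theta^{-1}K$. A cover that avoids all translates of $\Delta$ lies in one translate of~$K$. Finally, $\Delta$ lies between $(o,1-h)$ and $(o,h-1)$, so its labels lie in $(-1,1)$.

Consequently, an element of $X(f)$ amounts to a core labeling together with three independent labelings of the triangles. These must respect the covers and have the signs prescribed by~$f$; we call them \emph{admissible}. Let $u_\varepsilon$, $v_\eta$ and $w_\rho$ be the measures of the sets of admissible labelings of $\Delta_p$, $\Delta_q$ and $\Delta_r$. Integrating over core labelings, we obtain
\[
V(\varepsilon,\eta,\rho)=\int u_\varepsilon\,v_\eta\,w_\rho .
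\]

For a core labeling $x$, put
\[
\lambda=x(o,1)+\tfrac\delta2,\quad \mu=-x(o,-1)+\tfrac\delta2,\quad
\alpha=x(o,-1)-x(q_1,-2),\quad \beta=x(q_1,2)-x(o,1).
\]
Then $\alpha,\beta\ge0$. The numbers $\lambda$ and $\mu$ are the measures of the positive and the negative part of the interval $[x(o,-1),x(o,1)]$ of~$R$, so they are positive and at least~$\delta$. The label of $(r,0)$ lies in this interval. Hence $w_+=\lambda$ and $w_-=\mu$, and likewise $v_+=\lambda$ and $v_-=\mu$ in type~$D$. In type $E$ we have
\begin{equation}\label{eq:weights}
\begin{gathered}
v_{++}=\tfrac16\lambda(\lambda+\delta)(\lambda+2\delta+3\beta),\qquad
v_{--}=\tfrac16\mu(\mu+\delta)(\mu+2\delta+3\alpha),\\
v_{+-}=\tfrac12(\mu+\alpha)\,\lambda\,(\lambda+\delta+2\beta).
\end{gathered}
\end{equation}
To see this, let $\eta_1=+$ and write the label of $(q_1,0)$ as $\zeta-\delta/2$ with $0<\zeta\le\lambda$. The choices for $(q_2,1)$ have measure $\lambda-\zeta+\delta+\beta$. The choices for $(q_2,-1)$ have measure $\zeta$ if $\eta_2=+$, and measure $\mu+\alpha$ if $\eta_2=-$. Integration over $\zeta$ gives $v_{++}$ and $v_{+-}$, and the mirror map gives $v_{--}$.

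\subsection{Shifting the core}

Call two core labelings \emph{equivalent} if they differ by a constant. On an equivalence class, $\alpha$, $\beta$ and $\lambda+\mu$ are constant. The class is parametrized by $\lambda$, which takes all values with $\lambda,\mu>0$, restricted to multiples of $\delta$ if $\delta>0$. The measure on core labelings decomposes into a measure on classes and the uniform measure in $\lambda$. The latter is invariant under exchanging $\lambda$ and~$\mu$. For functions $g_1$, $g_2>0$ and $\kappa$ of one variable, with $\varrho=g_1/g_2$, integration over a class therefore gives
\begin{equation}\label{eq:sym}
2\int g_1(\lambda)g_2(\mu)\big(\kappa(\lambda)-\kappa(\mu)\big)
=\int g_2(\lambda)g_2(\mu)\big(\varrho(\lambda)-\varrho(\mu)\big)\big(\kappa(\lambda)-\kappa(\mu)\big).
\end{equation}
If $\delta>0$, the labelings that are constant on $K$ form a class with $\alpha=0$ and $\lambda\in\{\delta,2\delta,\dots,1\}$. We call it the \emph{constant class}. It has at least two elements.

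On a fixed class we write $u(\lambda)$ for $u_\oplus$.

\begin{lemma}\label{lem:growth}
On each class, $u(\lambda)\big/\prod_{i=0}^{a-1}(\lambda+i\delta)$ is a positive nondecreasing function of~$\lambda$.
\end{lemma}

\begin{proof}
Subtract $x(o,1)$ from all labels. The labels of the core no longer depend on $\lambda$, and the sign condition says that all labels of $\Delta_p$ exceed $-\lambda$. This condition implies all lower bounds coming from $\theta^{-1}K$.

The elements $(p_i,1-i)$ form a chain below $(o,1)$. This chain is an order ideal of $\Delta_p$ and contains its least element. Its possible labels form the set
\[
Y_\lambda=\{-\lambda<y_a\le\dots\le y_1\le0\},
\]
which has measure $\frac1{a!}\prod_{i=0}^{a-1}(\lambda+i\delta)$. Let $e(y)$ be the measure of the set of admissible extensions of $y$ to $\Delta_p$. It does not depend on $\lambda$. It is nonincreasing in $y$, since the $y_i$ are only lower bounds for the other labels. It is positive almost everywhere, since the other labels may be chosen in $[y_1,0]$. The quotient in the lemma is $1/a!$ times the mean of $e$ on $Y_\lambda$.

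Let $\lambda<\lambda'$. If $y\in Y_{\lambda}$ and $y'\in Y_{\lambda'}$, then $y\vee y'\in Y_\lambda$ and $y\wedge y'\in Y_{\lambda'}$. Holley's inequality for the two uniform densities shows that the mean of $e$ on $Y_\lambda$ is at most its mean on $Y_{\lambda'}$.
\end{proof}

\begin{proposition}\label{prop:shift}\hfill
\begin{compactenum}[i)]
\item If $a>b$, then $V(f_1)<V(f_2)$.
\item In type $E$ we have $V(f_1)<V(f_3)$.
\end{compactenum}
\end{proposition}

\begin{proof}
i) On each class, $v_\ominus$ is a function $v(\mu)$, and
\[
V(f_2)-V(f_1)=\int u(\lambda)\,v(\mu)\,(\lambda-\mu).
\]
By Lemma~\ref{lem:growth} and \eqref{eq:weights}, the quotient $\varrho(\lambda)=u(\lambda)/v(\lambda)$ is the product of a positive nondecreasing function and the factor
\[
\lambda+\delta\quad(\text{type $D$, $a\ge2$})
\qquad\text{or}\qquad
\frac{\lambda+2\delta}{\lambda+2\delta+3\alpha}\quad(\text{type $E$, $a\ge3$}).
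\]
So $\varrho$ is nondecreasing, and every class makes a nonnegative contribution by~\eqref{eq:sym}. If $\delta=0$, then $\alpha>0$ on almost every class. There $\varrho$ is strictly increasing and the contribution is positive. If $\delta>0$, consider the constant class. The triangle $\Delta_p$ has $2^a$ order ideals, one for each sign vector, so $u(2\delta)=2^au(\delta)$. Also $v(2\delta)=2^bv(\delta)$. Hence $\varrho(1)\ge\varrho(2\delta)>\varrho(\delta)$, and the term $(\lambda,\mu)=(1,\delta)$ on the right of~\eqref{eq:sym} is positive.

ii) Since $\beta\ge0$ and $\mu\ge\delta$, formula~\eqref{eq:weights} gives $v_{+-}\ge\frac16(\mu+2\delta+3\alpha)\lambda(\lambda+\delta)$. Thus
\[
V(f_3)-V(f_1)\ge\frac16\int u(\lambda)\,\mu(\mu+2\delta+3\alpha)\,\big(\lambda(\lambda+\delta)-\mu(\mu+\delta)\big).
\]
Apply \eqref{eq:sym} with $g_1=u$, $g_2(t)=t(t+2\delta+3\alpha)$ and $\kappa(t)=t(t+\delta)$. As $a\ge2$, the quotient $\varrho(\lambda)$ is a positive nondecreasing function times $(\lambda+\delta)/(\lambda+2\delta+3\alpha)$. It is strictly increasing unless $\delta=\alpha=0$, which happens only on a null set. So the integral is positive.
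\end{proof}

\subsection{The remaining orientations in type $E$}

\begin{proposition}\label{prop:E}
In type $E$ we have $V(\varepsilon,{+}{+},-)>V(f_2)$ for every $\varepsilon\ne\ominus$.
\end{proposition}

\begin{proof}
Put $M(\varepsilon)=V(\varepsilon,{+}{+},-)$, so that $M(\ominus)=V(-f_2)=V(f_2)$. Let $Y(\varepsilon)$ be the set of labelings of $K\cup\Delta_p$ that consist of a core labeling and a labeling of $\Delta_p$ admissible for~$\varepsilon$. By~\eqref{eq:weights},
\begin{equation}\label{eq:M}
6M(\varepsilon)=\int_{Y(\varepsilon)}\lambda\mu\,(\lambda+\delta)(\lambda+2\delta+3\beta).
\end{equation}
The factor $(\lambda+\delta)(\lambda+2\delta+3\beta)$ is not monotone in the labels. We first show that it becomes monotone when two labels are averaged out.

Put $y_1=x(o,1)$, $y_2=x(o,3)$ and $y_3=x(q_1,4)$, so that $y_1\le y_2\le y_3$. In $Y(\varepsilon)$, the only conditions on the labels $z=x(q_1,2)$ and $z'=x(q_2,3)$ are $y_1\le z\le y_2$ and $z\le z'\le y_3$. Given all other labels, $z$ therefore has density proportional to $y_3-z+\delta$ on $[y_1,y_2]$. With $t=y_2-y_1$, the uniform distribution on this interval of $R$ has variance $t(t+2\delta)/12$. So the conditional mean of $\beta=z-y_1$ is
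\[
\bar\beta=\frac t2-\frac t6\cdot\frac{t+2\delta}{t+2\delta+2(y_3-y_2)},
\]
read as $0$ if $t=0$. We may replace $\beta$ by $\bar\beta$ in~\eqref{eq:M}.

Put $G=\bar\beta+\lambda/2$. Since $t/2+\lambda/2=y_2/2+\delta/4$, the formula shows that $G$ is nondecreasing in $y_1$ and in $y_3$. It is nondecreasing in $y_2$ as well, because raising the upper end of the interval cannot lower the mean of~$z$. Two comparable triples are joined, within $y_1\le y_2\le y_3$, by raising $y_3$, then $y_2$, then $y_1$. Hence $G$ is a nondecreasing function of the labeling. Now let
\[
U=(\lambda+\delta)(\lambda+2\delta+3\bar\beta)=(\lambda+\delta)\big(3G-\tfrac\lambda2+2\delta\big).
\]
As a function of $(G,\lambda)$, the difference $U-\lambda^2/4$ has partial derivatives $3(\lambda+\delta)$ and $3(G-\lambda/2)+3\delta/2$. Both are nonnegative on the region $G\ge\lambda/2\ge0$, which contains all values that occur. Raising first $G$ and then $\lambda$, we conclude that $U-\lambda^2/4$ is a nondecreasing function of the labeling. So is~$U$.

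Let $Z(\varepsilon)=\int_{Y(\varepsilon)}\lambda\mu$, and let $\Ex_\varepsilon$ denote the mean for the density $\lambda\mu/Z(\varepsilon)$ on $Y(\varepsilon)$. Then
\[
6M(\varepsilon)=Z(\varepsilon)\,\Ex_\varepsilon U.
\]
The mirror map sends $Y(\varepsilon)$ to $Y(-\varepsilon)$ and exchanges $\lambda$ and $\mu$, so $Z(\varepsilon)=Z(-\varepsilon)$. Suppose that $\varepsilon\le\varepsilon'$ componentwise, where $-$ is smaller than $+$. If $x\in Y(\varepsilon)$ and $x'\in Y(\varepsilon')$, then $x\wedge x'\in Y(\varepsilon)$ and $x\vee x'\in Y(\varepsilon')$. Each of $\lambda$ and $\mu$ depends on a single coordinate. Thus Holley's inequality applies, and $\Ex_\varepsilon\le\Ex_{\varepsilon'}$ on nondecreasing functions. It follows that
\[
\frac{M(\varepsilon)}{M(-\varepsilon)}=\frac{\Ex_\varepsilon U}{\Ex_{-\varepsilon}U}\ge\frac{\Ex_\ominus U}{\Ex_\oplus U}=\frac{M(\ominus)}{M(\oplus)}.
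\]
If $\varepsilon$ is not constant, Lemma~\ref{lem:nested} with $f=(\ominus,{+}{+},-)$ and $T_j=\{p_j,\dots,p_a\}$ gives
\[
M(\varepsilon)\,M(-\varepsilon)>M(\ominus)\,M(\oplus).
\]
The product of these two inequalities is $M(\varepsilon)^2>M(\ominus)^2$, as required.

It remains to treat $\varepsilon=\oplus$. Holley's inequality for $U-\lambda^2/4$ and the mirror map give
\[
4\big(\Ex_\oplus U-\Ex_\ominus U\big)\ge\Ex_\oplus\lambda^2-\Ex_\ominus\lambda^2
=\frac1{Z(\oplus)}\int\lambda u(\lambda)\,\mu\,(\lambda^2-\mu^2).
\]
The integral is positive by \eqref{eq:sym}, because here $\varrho=u$ is strictly increasing by Lemma~\ref{lem:growth}. Since $Z(\oplus)=Z(\ominus)$, we obtain $M(\oplus)>M(\ominus)$.
\end{proof}

\section{Lower and upper bounds}\label{sec:bounds}

\subsection{The extremal Coxeter elements}

\begin{definition}[Tip]
If $\Gamma$ is a path, its \emph{tips} are its two ends. Otherwise its tips are the leaves at maximum distance from the branching point. Let $\Tip$ be the set of Coxeter elements $c$ such that $c$ or $c^{-1}$ directs all edges away from one tip.
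\end{definition}

The set $\Tip$ has six elements in type $D_4$, four in type $E_6$, and two in all other types.

\begin{theorem}\label{thm:main}
Let $(W,S)$ be an irreducible finite Coxeter system of rank $n\ge2$, and let $m\in\{1,2,\dots,\infty\}$. Among all Coxeter elements $c$,
\begin{compactenum}[a)]
\item $\Sg_c(m)$ is maximum if and only if $c$ is bipartite;
\item $\Sg_c(m)$ is minimum if and only if $c\in\Tip$.
\end{compactenum}
\end{theorem}

\begin{proof}
a) The cut function $g$ with value $0$ on $S_0$ and $1$ on $S_1$ is a folding of every cut function. The bipartite Coxeter elements are $c_g$ and $c_g^{-1}$. Apply Theorem~\ref{thm:folding}.

b) If $\Gamma$ is a path, the cut functions of the two elements of $\Tip$ are injective. Every cut function is a folding of them, and Theorem~\ref{thm:folding} applies again.

In types $D$ and $E$ we use the notation of Section~\ref{sec:branch}. The elements of $\Tip$ arise from $c_{f_1}$ by inversion and by automorphisms of $\Gamma$, so they all have the same chain numbers. Let $f$ be a normalized cut function with $c_f\notin\Tip$. We must show that $V(f)>V(f_1)$. Two of the three neighbours of $o$ have the same value under $f$, which leaves three cases.

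Suppose that $f(q_1)=f(r)$. This is the only coincidence among the values of $f_1$. So $f$ is a folding of $f_1$, and $V(f)>V(f_1)$.

Suppose that $f(p_1)=f(r)$. Then $f$ is a folding of $f_2$. If $a=b$, then $c_{f_2}\in\Tip$, and so $V(f)>V(f_2)=V(f_1)$. If $a>b$, then $V(f)\ge V(f_2)>V(f_1)$ by Proposition~\ref{prop:shift}.

Suppose finally that $f(p_1)=f(q_1)\ne f(r)$. In type $D$, the automorphism exchanging $q_1$ and $r$ reduces this to the previous case. In type $E$, we replace $f$ by $-f$ if necessary, so that $f=(\varepsilon,\eta,-)$ with $\varepsilon_1=\eta_1=+$. If $\eta_2=+$, then $V(f)>V(f_2)\ge V(f_1)$ by Proposition~\ref{prop:E}. If $\eta_2=-$, then $f(p_1)=f(q_1)$ and $f(o)=f(q_2)$. These are the only coincidences among the values of $f_3$. So $f$ is a folding of $f_3$, and $V(f)\ge V(f_3)>V(f_1)$ by Proposition~\ref{prop:shift}.
\end{proof}

\subsection{Reduced words, Cambrian lattices and polytopes}

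\begin{corollary}
Each of the following numbers is maximum exactly for bipartite $c$, and minimum exactly for $c\in\Tip$:
\begin{compactenum}[i)]
\item the number of words in the commutation class of the $c$-sorting word of $\wo$;
\item the number of longest chains of the $c$-Cambrian lattice;
\item in types $A$ and $B$, the normalized volume of the $c$-Birkhoff polytope, and the number of lattice points in its $m$-th dilate for any fixed $m\ge1$.
\end{compactenum}
\end{corollary}

\begin{proof}
The words in i) are the linear extensions of $H_c$. The union of the longest chains of the Cambrian lattice, called its spine, is isomorphic to the lattice of order ideals of $H_c$; see \cite[Section~6]{DL}. The polytopes in iii) are integrally equivalent to the order polytope of $H_c$ \cite{BCGP1,BCGP2}. So each number equals $\Sg_c(\infty)$ or $\Sg_c(m)$.
\end{proof}

Theorem~\ref{thm:main}, formula~\eqref{eq:lin} and Proposition~\ref{prop:asym} give explicit bounds in type~$A$.

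\begin{corollary}
For every Coxeter element $c$ of type $A_n$ and every positive integer $m$,
\[
\Sg_c(m)\ge\prod_{1\le i\le j\le n}\frac{m+i+j-1}{i+j-1},
\]
with equality only for $c=c_{lin}^{\pm1}$. Moreover, with $N=\binom{n+1}2$,
\[
\Big(\frac{\sqrt e\,n}{8}\Big)^{N}e^{-O(n\log n)}\le\Sg_c(\infty)\le\Big(\frac n\pi\Big)^{N}e^{O(n\log n)},
\]
and the constants $\sqrt e/8$ and $1/\pi$ are best possible.
\end{corollary}

\begin{remark}\hfill
\begin{compactenum}[i)]
\item After Lemma~\ref{lem:heap}, Section~\ref{sec:general} makes no use of the group. Its arguments apply to any tree with at least two vertices and to $\theta(s,k)=(s,k+2j)$ with $j\ge1$. So Theorem~\ref{thm:folding} also holds for the heaps of the words $\mathbf c^j$. For a path, $j=1$ and $m=\infty$, it contains Niven's theorem~\cite{Niv} that the alternating descent sets are the most frequent among permutations.
\item Theorem~\ref{thm:main} covers multichains of every length and maximal chains. We do not know whether it holds for chains with a prescribed number of distinct elements.
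\end{compactenum}
\end{remark}

\end{document}
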